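# QUARKS AND GLUONS IN A LEPTON BEYOND THE LEADING LOGARITHMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quark densities generated in a lepton by $W$ exchange, $Z$ exchange and $\gamma$–$Z$ interference are calculated completely at order $\alpha^2$ in the $\overline{\rm MS}$ scheme, for all helicities and with full dependence on the $W$, $Z$ and top masses. A representation valid to all orders in QCD is derived. The quark and gluon evolution is then solved in closed form, at finite scales, with next-to-leading logarithmic accuracy. The partons of a lepton are found to carry a net baryon number, which is absent at leading logarithm. It grows logarithmically, at a rate unaffected by QCD corrections and quark masses.

---

A lepton probed far above the weak scale contains quarks and gluons, produced through virtual photons and weak bosons. Słomiński and Szwed [1] constructed their densities and showed that $\gamma$–$Z$ interference must be included. At order $\alpha^2$ and in the leading logarithmic (LL) approximation to QCD they found

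$$F\simeq \tfrac12 a^2t^2f^{\rm as},\qquad f^{\rm as}=K_0+\frac1{2b}P_0\otimes f^{\rm as}. \tag{1}$$

Here $a=\alpha/2\pi$, $t=\ln(\mu^2/\Lambda^2)$, $\mu$ is the factorization scale and $b=11/2-n_f/3$. The matrix $P_0$ is the one-loop QCD kernel, and $K_0$ is the source given in Eq. (21) below.

Later work has gone in two directions. The evolution has been extended to the whole Standard Model [2–4], with leading-order kernels and at most one-loop boson densities at the weak threshold. Without weak bosons, next-to-leading logarithmic (NLL) evolution [5] and two-loop boundary conditions [6] are available. We know of no corresponding calculation with weak bosons. This leaves several questions open. What are the single logarithm and the constant that accompany the weak double logarithm? At which scale does each boson start to contribute? Do the usual parton sum rules survive?

We answer these questions at order $\alpha^2$. The results are the two-loop densities (11) and (16), the all-order representation (18), the NLL solution (25) and the sum rule (28). The method uses two earlier ideas. One is to integrate the parton densities of a virtual boson [7] over its virtuality, as was done for photons at LL in Ref. [8]. The other is to split such an integral at $\mu^2$ to obtain an $\overline{\rm MS}$ density, as was done for gauge bosons in the proton in Ref. [9].

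We first calculate the production of a quark pair and afterwards add the QCD cascade. Consider a lepton of momentum $l$ and helicity $\lambda=\pm1$. The density of quarks of helicity $\eta=\pm1$ is [10]

$$F_{q_\eta}(z)=\int\frac{d\nu}{4\pi}\,e^{-iz\nu\, n\cdot l}\,\langle\ell_\lambda|\bar q_\eta(\nu n)\,(n\cdot\gamma)\,q_\eta(0)|\ell_\lambda\rangle,\qquad n^2=0, \tag{2}$$

with Wilson lines of all gauge fields attached to the quark fields. Antiquark and gluon densities are defined likewise. We use the same symbol for a function and for its moment $\int_0^1dz\,z^{N-1}F(z)$, and write $\bar x=1-x$.

In units of $e$, the couplings of a chiral field are

$$g^\gamma=e_f,\qquad g^Z=\frac{T_3-e_fs_W^2}{s_Wc_W},\qquad g^W=\frac1{\sqrt2 s_W}\ \ \text{(doublets only)}.$$

We denote them by $g_\lambda^B$ for the lepton and by $g_p^B$ for a quark or antiquark $p$. An antiquark of helicity $\eta$ belongs to the field of chirality $-\eta$. Quark mixing is neglected. We set $g_p^W=0$ unless the emitted $W$ can split into $p$, so for a charged lepton only $d_-$- and $\bar u_+$-type partons have $g^W_p\neq0$.

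For $z>0$ and at order $\alpha^2$, the lepton emits exactly one boson in each amplitude. Let its momentum be $q$, with $Q^2=-q^2$ and $y=n\cdot q/n\cdot l$. Then $F=\sum F^{AB}$, with $AB=\gamma\gamma,\gamma Z,Z\gamma,ZZ,WW$. We return to $\gamma\gamma$ later. In the other terms the lepton mass can be set to zero, and the propagators enter through

$$w(Q^2)=\left(\frac{Q^2}{Q^2+M^2}\right)^{1+\kappa},\qquad \kappa=\begin{cases}0&\gamma Z,\ Z\gamma\\ 1&ZZ,\ WW,\end{cases}$$

where $M$ is the weak boson mass. The natural logarithm will be

$$\tau=\ln(\mu^2/M^2)-\kappa .$$

The quarks are massless until stated otherwise. We work in $4-2\epsilon$ dimensions. The chiral couplings are factored out of the helicity amplitudes before continuation, and helicity is represented by an antisymmetric pair of transverse indices, as in Larin's prescription [11].

The lepton current is conserved. It can therefore be expanded in $2-2\epsilon$ vectors $e_j$ orthogonal to $q$ and $n$, and in $e_0=q/Q+Qn/(n\cdot q)$. The quark side depends only on $q$ and $n$, so rotational invariance forbids terms mixing $e_0$ with $e_j$. Let $f_{i,\rho}$ be the density of parton $i$ in a virtual boson of helicity $\rho$. Only three combinations occur:

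$$f_{i,T}=\tfrac12(f_{i,+}+f_{i,-}),\qquad f_{i,L}=f_{i,0},\qquad f_{i,\Delta}=\tfrac\lambda2(f_{i,+}-f_{i,-}).$$

The transverse lepton vertex is proportional to $V^j=2\bar y\hat q^j+y(\hat q\cdot\gamma)\gamma^j$. Here $\hat q$ is the direction of $q_\perp$ and the transverse Dirac matrices are Euclidean. Averaging over $\hat q$ gives

$$\langle V^{j\dagger}V^k\rangle=\frac{2\bar y^2}{1-\epsilon}\,\delta^{jk}+\left(y^2+\frac{2y\bar y}{1-\epsilon}\right)\gamma^j\gamma^k .$$

The trace over $j,k$, equal to $4\bar y+2(1-\epsilon)y^2$, gives the $T$ flux, and the antisymmetric part gives the $\Delta$ flux. In the same normalization, contraction of the lepton tensor with $e_0$ gives $4\bar y$. Since $q_\perp^2=\bar yQ^2$, the bare densities obey, with no kinematic approximation,

$$F_i^{AB,\rm bare}=a\,g_\lambda^Ag_\lambda^B\sum_{r=T,L,\Delta}\int_0^\infty\frac{dQ^2}{Q^2}\left(\frac{\mu^2}{Q^2}\right)^{\epsilon}w(Q^2)\,\varphi_r\, f_{i,r}^{AB,\rm bare}(Q^2), \tag{3}$$

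$$\varphi_{T,L,\Delta}(y)=\frac{e^{\epsilon\gamma_E}\,\bar y^{-\epsilon}}{\Gamma(1-\epsilon)}\left\{\frac{2\bar y}{y}+(1-\epsilon)y,\ \ \frac{2\bar y}y,\ \ y+\frac{2\bar y}{1-\epsilon}\right\}. \tag{4}$$

Now let the boson split into a pair, with $p$ carrying the fraction $x$ and relative transverse momentum $k$. The transverse vertex is proportional to $\tilde V^j=\gamma^j(\hat k\cdot\gamma)-2\bar x\hat k^j$, and

$$\langle \tilde V^j\tilde V^{m\dagger}\rangle=\frac{2\bar x^2}{1-\epsilon}\,\delta^{jm}+\left(1-\frac{2\bar x}{1-\epsilon}\right)\gamma^j\gamma^m .$$

For the longitudinal boson, the term $q/Q$ in $e_0$ cancels against the Wilson line, and only the term along $n$ remains. The three numerators are thus

$$k^2\Big(1-\frac{2x\bar x}{1-\epsilon}\Big),\qquad 4x^2\bar x^2Q^2,\qquad k^2\Big(1-\frac{2\bar x}{1-\epsilon}\Big).$$

The denominator is $(k^2+D_0)^2$ with $D_0=x\bar xQ^2$. Integrating with the measure $dk^2(\mu^2/k^2)^\epsilon e^{\epsilon\gamma_E}/\Gamma(1-\epsilon)$, we obtain

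$$f_{p,r}^{AB,\rm bare}=\frac{aN_c}{2}\,g_p^Ag_p^B\,\{1,1,\lambda\eta\}\,\frac{h_r}{\epsilon}\left(\frac{\mu^2}{Q^2}\right)^\epsilon,$$

$$h_{T,L,\Delta}(x)=e^{\epsilon\gamma_E}\Gamma(1+\epsilon)(x\bar x)^{-\epsilon}\{1-\epsilon-2x\bar x,\ \ 4\epsilon x\bar x,\ \ 1-\epsilon-2\bar x\}. \tag{5}$$

The remaining integral is a beta function:

$$J(s)=\int_0^\infty\frac{dQ^2}{Q^2}\left(\frac{\mu^2}{Q^2}\right)^sw=\frac{\pi(1-\kappa s)}{\sin\pi s}\left(\frac{\mu^2}{M^2}\right)^s=\frac1s+\tau+s\left(\frac{\tau^2-\kappa}2+\zeta_2\right)+\dots \tag{6}$$

Write $\varphi_r=\sum_k\epsilon^k\varphi_{r,k}$, and similarly for $h_r$. Including the counterterm that mixes the quark operator with the boson operator, each $r$ contributes

$$\frac{\varphi}{\epsilon}\big[hJ(2\epsilon)-h_0J(\epsilon)\big]=-\frac{\varphi_0h_0}{2\epsilon^2}+\frac{\varphi_0h_1-\varphi_1h_0}{2\epsilon}+\Phi\left(\frac{\tau^2-\kappa}2+\zeta_2\right)+\Psi\tau+C+O(\epsilon), \tag{7}$$

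$$\Phi=\varphi_0h_0,\qquad\Psi=\varphi_0h_1,\qquad C=\tfrac12(\varphi_0h_2+\varphi_1h_1-\varphi_2h_0).$$

The poles do not depend on $M$ and are removed by mixing with the lepton operator. We label the sum of the $T$ and $L$ terms by $U$. To reach the customary polarized $\overline{\rm MS}$ scheme, we add to $C_\Delta$ the known pure-singlet finite renormalization [11,12], which in our normalization is

$$z_{\rm ps}=\frac{(N+2)(1+N-N^2)}{N^3(N+1)^3}. \tag{8}$$

The moments of (4) and (5) are again beta functions. Put $\Pi=N^2+N+2$, $S_k=\sum_{j=1}^Nj^{-k}$ and

$$R(\epsilon)=\frac{e^{\epsilon\gamma_E}\Gamma(N+1)}{\Gamma(N+1-\epsilon)}=1+\epsilon S_1+\tfrac12\epsilon^2(S_1^2+S_2-\zeta_2)+\dots$$

Then

$$\varphi_{T,L,\Delta}=\frac{R(\epsilon)}{N}\left\{\frac{(1-\epsilon)(\Pi-2\epsilon)}{(N-1)(N+1-\epsilon)},\ \ \frac{2(1-\epsilon)}{N-1},\ \ \frac{N+2}{N+1-\epsilon}\right\}, \tag{9}$$

$$h_{T,L,\Delta}=\frac{\pi\epsilon}{\sin\pi\epsilon}\,\frac{(1-\epsilon)R(2\epsilon)/R(\epsilon)}{(N-\epsilon)(N+1-2\epsilon)}\left\{\frac{\Pi-4\epsilon(N+1-\epsilon)}{N+2-2\epsilon},\ \ \frac{4\epsilon(N-\epsilon)}{N+2-2\epsilon},\ \ N-1-2\epsilon\right\}. \tag{10}$$

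Expanding these to second order and inserting them in (7) gives our first result. With $\omega_p=g_\lambda^Ag_\lambda^Bg_p^Ag_p^B$, the complete two-loop density is

$$\boxed{\begin{aligned}F_p^{AB}&=\tfrac12a^2N_c\,\omega_p\,({\cal F}_U+\lambda\eta\,{\cal F}_\Delta),\\ {\cal F}_\sigma&=\tfrac12\Phi_\sigma\big[(\tau+S_1)^2+S_2+2\zeta_2-\kappa\big]+\beta_\sigma(\tau+S_1)+\delta_\sigma .\end{aligned}} \tag{11}$$

In terms of $u_k=1/(N+k)$ and $\Omega=(N-1)N^2(N+1)^2(N+2)$, the coefficients read

$$\begin{aligned}
\Omega\,\Phi_U&=\Pi^2,\\
\Omega\,\beta_U&=\Pi^2(u_0+2u_1+2u_2-1)-4(N-1)\Pi-16,\\
\Omega\,\delta_U&=\tfrac12\Pi^2(1+2u_0-u_1-11u_2+u_0^2+5u_1^2+4u_2^2)\\&\quad-\big[(2N-1)\Pi+8\big](u_0+3u_1+2u_2-2)+4u_1-2N,\\
\Phi_\Delta&=(N+2)u_0^2u_1^2\,(N-1),\\
\beta_\Delta&=(N+2)u_0^2u_1^2\,(2-N-u_0-4u_1),\\
\delta_\Delta&=-\tfrac12(N+2)u_0^2u_1^2\,(4+u_0-13u_1+u_0^2+10u_1^2).
\end{aligned} \tag{12}$$

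Since $\Psi_\sigma=\Phi_\sigma S_1+\beta_\sigma$, the coefficients of the logarithms in $z$ space are

$$\begin{aligned}
\Phi_U&=\frac{\bar z(4+7z+4z^2)}{3z}+2(1+z)\ln z,\qquad \Phi_\Delta=5\bar z+2(1+z)\ln z,\\
\Psi_U&=H-\Big(\bar z-\frac43z^2\Big)\ln z-\frac{\bar z(4+7z+4z^2)}{3z}\ln\bar z+\frac{2\bar z(10-5z+19z^2)}{9z},\\
\Psi_\Delta&=H+(1+3z)\ln z+\bar z\,(8-5\ln\bar z),
\end{aligned} \tag{13}$$

where $H=(1+z)\,[2{\rm Li}_2(z)-2\zeta_2-\ln^2z]$.

Two checks can be made at this stage. The combinations $(\Phi_U\pm\Phi_\Delta)/2$ are the functions $\Phi_\pm$ of Ref. [1]. Next, the single-pole coefficient $\varphi_0h_1-\varphi_1h_0$ in (7) equals

$$\frac{5N^5+32N^4+49N^3+38N^2+28N+8}{(N-1)N^3(N+1)^3(N+2)^2}\quad(U),\qquad-\frac{(N+2)(N^3+2N+1)}{N^3(N+1)^3}\quad(\Delta). \tag{14}$$

These are the known two-loop pure-singlet kernels [13] without their colour factor. The first is reproduced only when longitudinal bosons are included. A check of the constant term will come from the sum rule.

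The new terms are large. For the momentum fractions, $N=2$,

$${\cal F}_U=\frac29\Big[\tau^2+\frac{17}6\tau+\frac{113}{36}+\frac{\pi^2}3-\kappa\Big],\qquad{\cal F}_\Delta=\frac1{18}\Big[\tau^2-\frac23\tau-\frac{127}{36}+\frac{\pi^2}3-\kappa\Big]. \tag{15}$$

At $\mu=1$ TeV, ${\cal F}_U$ exceeds its $\ln^2(\mu^2/M^2)$ term by a factor 1.3 for $WW$ and 1.9 for $\gamma Z$. For $WW$, ${\cal F}_\Delta$ is about half of its leading term.

The top mass is comparable to $M$ and must be restored. Let $m$ be the mass of $p$ and $m'$ that of its partner. Let $g=g_p$, and let $g'$ be the coupling of the opposite chirality. In the denominator, $D_0$ becomes $D=D_0+\bar xm^2+xm'^2$. The numerators follow from the standard light-cone wave functions (see, e.g., Ref. [14]), which arise as follows.

A mass flips a helicity with an amplitude proportional to the mass divided by the momentum fraction. A transverse boson can therefore create a pair of equal helicities, with amplitude

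$$\theta=xm'g+\bar xmg' .$$

For the longitudinal boson, the Dirac equation shows that the term $q/Q$ now leaves a scalar vertex. Its chiral couplings are $\xi/Q$ and $\xi'/Q$, where $\xi=mg'-m'g$ and $\xi'=mg-m'g'$. Equal helicities then have amplitude $k\xi/Q$, and opposite helicities have amplitude $\chi/Q$, with

$$\chi=2D_0\,g+\bar xm\xi'-xm'\xi=(D+D_0)g-mm'g' .$$

Thus $f_{p,\rho}=aN_c\int dk^2\,{\cal N}_\rho/(k^2+D)^2$, where

$${\cal N}_\eta=x^2k^2g^Ag^B+\theta^A\theta^B,\qquad{\cal N}_{-\eta}=\bar x^2k^2g^Ag^B,\qquad{\cal N}_0=\frac{\chi^A\chi^B+k^2\xi^A\xi^B}{2Q^2}.$$

After the massless expression is subtracted, only the $\xi$ term diverges. Its pole is the Yukawa mixing with the Goldstone boson operator, which we subtract minimally. The term to be added to (11) is

$$\delta F_p^{AB}=a^2N_c\,g_\lambda^Ag_\lambda^B\int_0^\infty\frac{dQ^2}{Q^2}\,w\left[\frac1y\otimes d_\lambda+\frac{\bar y^2}y\otimes d_{-\lambda}+\frac{2\bar y}y\otimes d_0\right], \tag{16}$$

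$$\begin{aligned}
d_\eta&=\frac{\theta^A\theta^B}D-x^2g^Ag^B\ln\frac D{D_0},\qquad d_{-\eta}=-\bar x^2g^Ag^B\ln\frac D{D_0},\\
d_0&=\frac{\chi^A\chi^B}{2Q^2D}-2x\bar x\,g^Ag^B+\frac{\xi^A\xi^B}{2Q^2}\Big(\ln\frac{\mu^2}D-1\Big).
\end{aligned}$$

The moments of $d_\rho$ fall as $1/Q^2$ up to logarithms, so the integral converges at infinity. It converges at zero because $w\propto Q^4$ for $ZZ$ and $WW$, while in the interference term $\xi^\gamma=0$ and $\chi^\gamma\propto Q^2$. Equations (11) and (16) give the whole weak contribution at order $\alpha^2\alpha_s^0$.

We now add the QCD cascade, starting again with massless quarks. Let $a_s=\alpha_s(\mu)/2\pi$. The renormalized virtual-boson densities $f_r(Q^2,\mu^2)$, regarded as vectors in flavour and helicity, obey [7]

$$\frac{\partial f_r}{\partial\ln\mu^2}=a\,k_r(a_s)+P(a_s)f_r,\qquad k_L=0. \tag{17}$$

Here $k_r$ are the boson-to-parton kernels, and $P=a_sP_0+a_s^2P_1+\dots$ is the QCD kernel, with $P_1$ given in Ref. [13].

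At order $\alpha^2$ a parton operator mixes with parton, boson and lepton operators. The first two kinds of counterterm are those that renormalize $f_r$. They therefore replace the bare $f_r$ in (3) by the renormalized one, still at $\epsilon\ne0$.

Split the resulting integral at $Q^2=\mu^2$. The lower part converges at each order in $a_s$, because $w$ vanishes at $Q^2=0$, so we may set $\epsilon=0$ there. In the upper part write $w=1+(w-1)$. The second term converges and is $O(M^2/\mu^2)$. The first contains no scale other than $\mu$, so it depends only on $a_s$ and $\epsilon$. The lepton counterterm removes its poles and leaves a finite series ${\cal C}(a_s)$. Hence, to all orders in QCD,

$$\boxed{F^{AB}=a\,g_\lambda^Ag_\lambda^B\sum_r\varphi_{r,0}\int_0^{\mu^2}\frac{dQ^2}{Q^2}\,w(Q^2)\,f_r^{AB}(Q^2,\mu^2)+a^2{\cal C}^{AB}(a_s)+O\Big(\frac{M^2}{\mu^2}\Big).} \tag{18}$$

The term ${\cal C}$ is independent of $M$ and $\kappa$, and comparison with (7) gives ${\cal C}_p(0)=\frac12N_c\omega_p(C_U+\lambda\eta C_\Delta)$. The arbitrary upper cut on the virtuality used in Ref. [1] is no longer needed. The factor $w$ also suppresses the nonperturbative region $Q\lesssim\Lambda$, so the weak contribution requires no hadronic input.

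Differentiate (18) and use (17) together with $\int_0^{\mu^2}w\,dQ^2/Q^2=\tau+O(M^2/\mu^2)$. Up to power corrections, $\tilde F=F^{AB}/a^2-{\cal C}$ satisfies

$$\frac{d\tilde F}{d\tau}=P\tilde F+\tau K+E, \tag{19}$$

$$K=g_\lambda^Ag_\lambda^B\sum_r\varphi_{r,0}\,k_r,\qquad E=\frac{g_\lambda^Ag_\lambda^B}a\sum_r\varphi_{r,0}\,f_r(\mu^2,\mu^2). \tag{20}$$

Both $K=K_0+a_sK_1+\dots$ and $E=E_0+\dots$ are free of large logarithms, and so is $\tilde F$ at $\tau=0$. The LL terms $a_s^n\tau^{n+2}$ and the NLL terms $a_s^n\tau^{n+1}$ are therefore fixed by $P_0$, $P_1$, $K_0$, $K_1$ and $E_0$. The nonzero sources are

$$\begin{aligned}
K_{0,p}&=\tfrac12N_c\,\omega_p(\Phi_U+\lambda\eta\Phi_\Delta),\qquad E_{0,p}=\tfrac12N_c\,\omega_p(\Psi_U+\lambda\eta\Psi_\Delta),\\
K_{1,p}&=\tfrac12N_c\,\omega_p(\varphi_{T,0}\,k_q+\lambda\eta\,\varphi_{\Delta,0}\,\Delta k_q),\\
K_{1,G_\eta}&=\tfrac18N_c\Big(\sum_p\omega_p\Big)(\varphi_{T,0}\,k_G+\lambda\eta\,\varphi_{\Delta,0}\,\Delta k_G).
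\end{aligned} \tag{21}$$

They contain the known two-loop photon kernels [15], for unit charge and without $N_c$:

$$\begin{aligned}
k_q&=\tfrac12C_F\Big\{4-9x-(1-4x)\ln x-(1-2x)\ln^2x+4\ln\bar x\\&\qquad\qquad+(x^2+\bar x^2)\Big[2\ln^2\tfrac{\bar x}x-4\ln\tfrac{\bar x}x-4\zeta_2+10\Big]\Big\},\\
\Delta k_q&=\tfrac12C_F\Big\{27x-22-9\ln x+8\bar x\ln\bar x+(2x-1)\Big[2\ln^2\tfrac{\bar x}x-\ln^2x-4\zeta_2\Big]\Big\},\\
k_G&=C_F\Big\{\tfrac4{3x}-16+8x+\tfrac{20}3x^2-(6+10x)\ln x-2(1+x)\ln^2x\Big\},\\
\Delta k_G&=C_F\big\{-10\bar x-2(5-x)\ln x-2(1+x)\ln^2x\big\}.
\end{aligned}$$

Photon kernels suffice because at order $\alpha\alpha_s$ there is a single quark line, along which chirality is conserved. Each $p$ is then fed by one chirality, whose couplings factor out. For gluons, charge conjugation shows that each chirality gives half of the vector result, which explains the last line of (21).

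To solve (19), let $X$ and $Y$ be particular solutions of

$$\frac{dX}{d\tau}=PX+K,\qquad\frac{dY}{d\tau}=PY+E-X . \tag{22}$$

Then $\tau X+Y$ solves (19). Its first term is the naive product of a boson flux and a boson structure function, and $Y$ is the correction to that product.

The coupling runs according to $da_s/d\tau=-ba_s^2(1+b_1a_s)$, with $b_1=(153-19n_f)/(33-2n_f)$. Substituting $X=X_1/a_s+X_0$ and $Y=Y_2/a_s^2+Y_1/a_s$ and comparing powers of $a_s$ gives

$$\begin{aligned}
(b-P_0)X_1&=K_0,&P_0X_0&=(bb_1-P_1)X_1-K_1,\\
(2b-P_0)Y_2&=-X_1,&\qquad(b-P_0)Y_1&=E_0-X_0+(P_1-2bb_1)Y_2 .
\end{aligned} \tag{23}$$

Let $a_0$ be the coupling at $\tau=0$, that is at $\mu_0^2=e^\kappa M^2$. To the accuracy needed, $\tau=\tau_0+\tau_1$ and the homogeneous evolution operator is ${\cal U}_0+{\cal U}_1$, where

$$\begin{aligned}
\tau_0&=\frac1b\Big(\frac1{a_s}-\frac1{a_0}\Big),&\tau_1&=\frac{b_1}b\ln\frac{a_s}{a_0},\\
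{\cal U}_0&=\Big(\frac{a_0}{a_s}\Big)^{P_0/b},&\qquad{\cal U}_1&=\int_{a_s}^{a_0}\frac{dv}b\Big(\frac v{a_s}\Big)^{P_0/b}(P_1-b_1P_0)\Big(\frac{a_0}v\Big)^{P_0/b}.
\end{aligned} \tag{24}$$

Imposing the boundary condition at $\tau=0$ and expanding at fixed $a_0/a_s$, we arrive at

$$\boxed{\begin{aligned}\frac{F^{AB}}{a^2}={}&\frac{\tau_0X_1}{a_s}+\frac{Y_2}{a_s^2}-\frac{{\cal U}_0Y_2}{a_0^2}\\&+\tau_0X_0+\frac{\tau_1X_1+Y_1}{a_s}-\frac{{\cal U}_0Y_1}{a_0}-\frac{{\cal U}_1Y_2}{a_0^2}\\&+{\cal U}_0F_0 .\end{aligned}} \tag{25}$$

The first line is the LL solution and the second is the NLL correction. In the third, $a^2F_0$ is the two-loop density at $\tau=0$. With this term, (25) reduces to (11) for $\alpha_s\to0$. The omitted terms are of order $a_s^n\tau^k$ with $n\ge1$ and $k\le n$.

The inverses in (23) have poles in $N$, but these cancel within each line of (25). Indeed, the first two lines are expansion coefficients of the solution of a linear equation on a finite interval, so they are analytic wherever the kernels are. The solution also fixes the thresholds: at NLL accuracy the interference term starts at $M_Z^2$, while the diagonal terms start at $eM_Z^2$ and $eM_W^2$.

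For $\mu\gg m_t\sim M$ one takes $n_f=6$ and includes (16) in $F_0$. The only additional logarithm comes from the $\xi$ term. This is the leading-order Yukawa source, already present in Ref. [3]:

$$E_{\xi,p}(\mu)=\frac{N_c\,g_\lambda^Ag_\lambda^B\,\xi^A\xi^B}{M^2N^2(N-1)} .$$

It contains the running mass, for which $d\ln m_t^2/d\tau=-4a_s$. It therefore adds $(b-4-P_0)^{-1}[E_\xi(\mu)/a_s-{\cal U}_0E_\xi(\mu_0)/a_0]$ to the second line of (25).

The asymptotic law follows by setting $1/a_s=bt+b_1\ln t+\dots$ and $\tau=t-t_0$, where $t_0=\ln(\mu_0^2/\Lambda^2)$. For real $N>2$ the homogeneous terms decrease, and

$$\frac{F^{AB}}{a^2}=\frac{t^2}2\Big(1-\frac{P_0}{2b}\Big)^{-1}K_0+b_1P_0Y_2\;t\ln t+(X_0+bY_1-bt_0X_1)\,t+O(\ln^2t). \tag{26}$$

The first term is Eq. (1).

The same law covers the $\gamma\gamma$ term. There the lepton mass $m_\ell$ cuts off the flux [16], and $\tau\varphi_{r,0}$ is replaced by $\varphi_{r,0}\ln(\mu^2/m_\ell^2)+\tilde\varphi_r$, with

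$$\tilde\varphi_T(y)=\varphi_{T,0}\ln\frac{\bar y}{y^2}-\frac{2\bar y}y,\qquad\tilde\varphi_\Delta(y)=\varphi_{\Delta,0}\ln\frac{\bar y}{y^2}-2\bar y .$$

Thus (26) holds with $\mu_0=m_\ell$ once $\frac12N_c\omega_p(\tilde\varphi_Th_{T,0}+\lambda\eta\,\tilde\varphi_\Delta h_{\Delta,0})$ is added to $E_{0,p}$. The homogeneous part of this contribution remains nonperturbative.

We turn to the last question, concerning sum rules. The baryon number carried by the partons is

$${\cal B}(\mu)=\frac13\sum_{q,\eta}\int_0^1dz\,(F_{q_\eta}-F_{\bar q_\eta}). \tag{27}$$

The $\gamma\gamma$ term drops out by charge conjugation, and ${\cal F}_U$ cancels in the integrand. At $N=1$ we have $\Phi_\Delta=0$, so ${\cal B}$ vanishes in the LL approximation. However, $\beta_\Delta=-3/2$ and $\delta_\Delta=-3/4$, so that ${\cal F}_\Delta=-\frac32(\tau+\frac32)$. Therefore

$$\boxed{{\cal B}(\mu)=\frac32\,a^2\lambda\sum_{AB}g_\lambda^Ag_\lambda^B\,{\cal A}_{AB}\Big(\ln\frac{\mu^2}{M^2}-\kappa+\frac32\Big).} \tag{28}$$

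Here ${\cal A}_{AB}$ is the sum of $g^Ag^B$ over left-handed quarks minus the sum over right-handed ones. For three generations,

$${\cal A}_{WW}=\frac3{2s_W^2},\qquad{\cal A}_{\gamma Z}={\cal A}_{Z\gamma}=\frac3{2s_Wc_W},\qquad{\cal A}_{ZZ}=\frac{3(1-2s_W^2)}{2s_W^2c_W^2}.$$

This result extends to all orders in QCD. The first moment of $\sum(f_q-f_{\bar q})$ is a correlator of the gauge-invariant quark number current with two electroweak currents, at zero momentum transfer. That current has no QCD anomaly and is not broken by quark masses. Its divergence in the correlator is thus the electroweak anomaly alone. By the Adler–Bardeen theorem [17], this equals its one-loop value, which is mass independent and linear in the momentum transfer.

For spacelike $q$ the correlator is continuous at zero transfer, so the linear term of the Ward identity determines it there. The first moment consequently keeps its lowest-order value for all $Q^2$ and $\mu$. By (18), the term of (28) proportional to $\tau$ receives no QCD or quark-mass corrections. Equation (16) confirms the mass independence explicitly: summed over $\eta$, the functions $d_\rho$ are equal for a quark at $x$ and for its partner at $\bar x$.

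Only the constant can be changed, through ${\cal C}(a_s)$, which acts as a finite renormalization of the baryon current by the lepton current. By (6) and (9), the one-loop first moment of the boson helicity density is

$$\Delta F_{AB}=a\lambda g_\lambda^Ag_\lambda^B\,(\varphi_{\Delta,0}\tau+\varphi_{\Delta,1})=a\lambda g_\lambda^Ag_\lambda^B\,\big(\tfrac32\tau+\tfrac94\big).$$

Equation (28) therefore reads ${\cal B}=a\sum{\cal A}_{AB}\,\Delta F_{AB}$, constant included. This is the forward anomaly relation familiar from the proton spin [18]. The scheme (8) is known to preserve the anomaly equation [11], so this checks $\delta_\Delta$ at $N=1$. If the same condition fixes the scheme at higher orders, the whole of (28) is exact in $\alpha_s$.

Summing over the bosons, for a lepton of weak isospin $T$,

$$\frac{d{\cal B}}{d\ln\mu^2}=\frac{9\lambda\alpha^2}{16\pi^2}\left[\frac{T(T+1)}{s_W^4}-\frac{(e_\ell-T_3)^2}{c_W^4}\right]. \tag{29}$$

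This $SU(2)\times U(1)$ form emerges only when the interference is included. With $\alpha=1/128$ and $s_W^2=0.231$, Eq. (28) gives ${\cal B}\simeq-5\times10^{-4}$ for a left-handed electron or muon at $\mu=10$ TeV.

The slope (29) is the electroweak counterpart of the two-loop anomalous dimension of the singlet axial current [19], which also governs the running of axion couplings [20]. An anomalous change of the quark number sum rule was suggested in Ref. [21], as a step at a postulated high scale. Equation (28) shows that it is present from the weak scale on and gives its size. It implies no baryon number violation in perturbative scattering. As for the proton spin, it can be moved into the boson helicity densities by a redefinition that gives up the gauge invariance of the local current.

In conclusion, the weak contribution to the quark densities of a lepton has been obtained completely at two loops, and the accompanying quark–gluon cascade has been resummed at NLL accuracy without free parameters. The terms beyond the double logarithm change individual two-loop momentum fractions by factors of up to about two at 1 TeV. They also produce a net baryon number, which evolution with leading-order kernels cannot generate.

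The natural applications are jet and heavy quark production at multi-TeV lepton colliders. Our calculation is limited to order $\alpha^2$, so it does not contain the higher electroweak logarithms resummed in Refs. [2–4]. It can be combined with those densities by replacing their $O(\alpha^2)$ weak terms with Eq. (25). For one further logarithmic order in QCD, Eq. (18) needs only the constant ${\cal C}(0)$ found here and the next-to-next-to-leading densities of transverse and longitudinal virtual bosons. We have not carried out that step.
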